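\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tQ}{{\widetilde Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
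\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\sloppy

\title[Global stability of spectral characteristics of Dirac type systems]
{Global Lipschitz stability of spectral characteristics of boundary value problems for $n\times n$ Dirac type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the spectral data of the $n\times n$ Dirac type operator
\[
 L(Q)y=-iB(x)^{-1}y'+Q(x)y,\qquad x\in[0,1],
\]
with regular boundary conditions depend on the potential $Q\in L^p$. For $n=2$ and strictly regular conditions, Lunyov and Malamud proved Lipschitz estimates for eigenvalues and eigenfunctions on balls of $L^p$, $1<p\le2$, after omitting finitely many indices. Both the Lipschitz constant and the number of omitted indices depend on the radius $r$ of the ball.

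We prove that for $1<p<2$ the Lipschitz constant can be taken independent of $r$, with only $O(r^{p'})$ indices omitted, and that this order is optimal. The result holds for every $n$. If the eigenvalues are collected into groups, it holds for all regular boundary conditions and no index has to be omitted.

For $p=2$ the same statement is false, even for the self-adjoint Dirac operator, and we find the exact loss. For $2\times2$ systems a constant independent of $r$ is obtained by omitting $O(r^2\log r)$ eigenvalues or $O(r^2\log^2r)$ eigenfunctions, and neither order can be lowered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We consider the first order system
\begin{equation}\label{eq:system}
 \mathcal Ly=-iB(x)^{-1}y'+Q(x)y=\la y,\qquad y=\col(y_1,\dots,y_n),\quad x\in[0,1],
\end{equation}
where $B=\diag(b_1,\dots,b_n)$ is real, measurable and bounded. As in~\cite{LM21}, we assume that for some $b_*>0$ each function $b_j$, and each difference $b_j-b_k$ that is not identically zero, is either $\ge b_*$ a.e.\ or $\le-b_*$ a.e. The potential belongs to
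\[
 \cQ^p:=\{Q\in L^p([0,1];\bC^{n\times n}):\ Q_{jk}=0\ \text{whenever}\ b_j\equiv b_k\}.
\]
The Dirac system corresponds to $B=\diag(-1,1)$. We impose the boundary conditions (BC)
\begin{equation}\label{eq:BC}
 U(y):=U_0y(0)+U_1y(1)=0,\qquad U_0,U_1\in\bC^{n\times n},
\end{equation}
and denote by $L(Q)$ the operator in $L^2([0,1];\bC^n)$ given by $\mathcal L$ on the absolutely continuous $y$ with $\mathcal Ly\in L^2$ and $U(y)=0$.

Let $E_\pm$ be the projections onto the coordinates with $\pm b_j>0$. Following~\cite{BL23}, the BC are called \emph{regular} if
\begin{equation}\label{eq:regular}
 \det(U_0E_++U_1E_-)\cdot\det(U_0E_-+U_1E_+)\ne0.
\end{equation}
They are \emph{strictly regular} if, in addition, the eigenvalues $\{\la_k^0\}_{k\in\bZ}$ of $L(0)$, repeated according to multiplicity, are asymptotically separated.

For the $2\times2$ Dirac operator with $Q\in L^2$ and regular BC, P.~Djakov and B.~Mityagin~\cite{DM12} proved that the Riesz projections of $L(Q)$ and $L(0)$ are quadratically close; see~\cite{MP13} for a matrix Dirichlet problem. Summable potentials were treated by A.M.~Savchuk and A.A.~Shkalikov~\cite{SSh14}, who also obtained $l^{p'}$-estimates of the remainders, and by A.A.~Lunyov and M.M.~Malamud~\cite{LM16}. Estimates uniform on balls of $L^p$, still relative to $L(0)$, are due to A.M.~Savchuk and I.V.~Sadovnichaya~\cite{SS18,SS20}. For $n\times n$ systems, the asymptotics $\la_k=\la_k^0+o(1)$ and the Riesz basis property are proved in~\cite{LM21}, and asymptotics of solutions in~\cite{KS24}. Bari bases and distributional potentials are the subjects of~\cite{Lun22} and~\cite{MS26}.

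The closest result to ours, and to our knowledge the strongest one comparing two potentials, is due to Lunyov and Malamud~\cite[Theorem~1.3 and Section~6]{LM20}. Let $n=2$, let $b_1<0<b_2$ be constant, let the BC be strictly regular, and let $1<p\le2$, $1/p+1/p'=1$. For $Q,\tQ$ in a ball of $\cQ^p$ let $\la_k,f_k$ and $\wt\la_k,\wt f_k$ be the eigenvalues and normalized eigenfunctions of $L(Q)$ and $L(\tQ)$, and put
\[
 d_k:=|\la_k-\wt\la_k|+\|f_k-\wt f_k\|_\infty .
\]
They proved that, for a suitable enumeration and a set $\cI\subset\bZ$ with $\card(\bZ\setminus\cI)\le N$,
\begin{equation}\label{eq:LM}
 \sum_{k\in\cI}d_k^{p'}\le C\|Q-\tQ\|_p^{p'},\qquad
 \sum_{k\in\cI}(1+|k|)^{p-2}d_k^p\le C\|Q-\tQ\|_p^p .
\end{equation}
Here $C$ and $N$ depend on the radius of the ball.

We find the optimal form of this theorem and extend it to all $n$, all regular BC and all indices. Throughout the paper
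\[
 r:=\|Q\|_p+\|\tQ\|_p ,
\]
and \emph{the constants $C,c>0$, and those implied by $\lesssim$ and $\asymp$, depend only on $p$, $B$ and $U$.} We use the Lorentz norm
\[
 \|a\|_{p',p}:=\Bigl(\sum_{m\ge1}m^{p-2}(a_m^*)^p\Bigr)^{1/p},
\]
where $a^*$ is the nonincreasing rearrangement of $|a|$. For $1<p\le2$ it dominates, up to a constant, both sequence norms in~\eqref{eq:LM}.

Multiple eigenvalues are not Lipschitz functions of $Q$, so we collect eigenvalues into groups. Fix a small $\eps=\eps(B,U)>0$, as specified in Subsection~\ref{subsec:free}, and let $\bD_k$ be the open disc of radius $\eps$ centered at $\la_k^0$. The connected components of $\bigcup_k\bD_k$ are called \emph{clusters}. Each contains a bounded number of the $\la_k^0$, and exactly one if the BC are strictly regular.

\begin{definition}\label{def:group}
A \textbf{grouping} for $Q,\tQ$ is a family of disjoint bounded open sets $\Omega_j$, each a cluster or a rectangle, which covers the spectra of $L(Q)$, $L(\tQ)$, $L(0)$ and is such that the three operators have equally many eigenvalues in each $\Omega_j$, counting multiplicity. We put $\cI_j:=\{k:\la_k^0\in\Omega_j\}$ and enumerate the spectra so that $\la_k,\wt\la_k\in\Omega_j$ for $k\in\cI_j$. If $\Omega_j$ is a rectangle, the indices $k\in\cI_j$ are called \textbf{exceptional}.

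Let $P_j,\wt P_j$ be the Riesz projections of $L(Q),L(\tQ)$ for $\Omega_j$. A sequence $a=\{a_k\}_{k\in\bZ}$, $a_k\ge0$, is a \textbf{majorant} if for every $j$ and every $\varphi$ holomorphic near $\overline{\Omega_j}$,
\begin{align}
 \Bigl|\sum_{k\in\cI_j}\bigl(\varphi(\la_k)-\varphi(\wt\la_k)\bigr)\Bigr|
 &\le\sup_{\Omega_j}|\varphi'|\sum_{k\in\cI_j}a_k,\label{eq:maj1}\\
 \bigl\|\varphi(L(Q))P_j-\varphi(L(\tQ))\wt P_j\bigr\|_{L^1\to L^\infty}
 &\le\sup_{\Omega_j}|\varphi|\sum_{k\in\cI_j}a_k.\label{eq:maj2}
\end{align}
\end{definition}

The choices $\varphi(\la)=\la$ in~\eqref{eq:maj1} and $\varphi=1$ in~\eqref{eq:maj2} control the mean of each group of eigenvalues and each Riesz projection. The exceptional groups are included. Our main result is the following.

\begin{theorem}\label{th:main}
Let the BC be regular and let $Q,\tQ\in\cQ^p$ be arbitrary.

\textbf{(i)} If $1<p<2$, there is a grouping with at most $Cr^{p'}$ exceptional indices and with a majorant satisfying
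\[
 \|a\|_{p',p}\le C\|Q-\tQ\|_p .
\]

\textbf{(ii)} If $p=2$, $r>0$ and $N\ge Cr^2\log(2+r)$, there is a grouping with at most $N$ exceptional indices and with a majorant satisfying
\[
 \|a\|_2\le C\Bigl(1+\frac{r\log(2+r)}{\sqrt N}\Bigr)\|Q-\tQ\|_2 .
\]

\textbf{(iii)} If $p=1$, there is a grouping with finitely many exceptional indices and with a majorant satisfying $\|a\|_\infty\le C\|Q-\tQ\|_1$. The number of exceptional indices stays bounded when $Q,\tQ$ range over a uniformly integrable set.
\end{theorem}

\begin{corollary}\label{cor:strict}
Let the BC be strictly regular. In each case of Theorem~\ref{th:main}, for every non-exceptional $k$ the eigenvalues $\la_k,\wt\la_k$ are simple, and eigenfunctions with $\|f_k\|_2=\|\wt f_k\|_2=1$ can be chosen so that $d_k\le Ca_k$. In particular, \eqref{eq:LM} holds for every $n$ with $C$ independent of $r$ and with
\[
 N=Cr^{p'}\quad(1<p<2),\qquad N=Cr^2\log^2(2+r)\quad(p=2).
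\]
\end{corollary}

For the eigenvalues of $2\times2$ systems one logarithm can be saved.

\begin{theorem}\label{th:two}
Let $n=2$, let the BC be strictly regular and $Q,\tQ\in\cQ^2$. There are an enumeration of the spectra and a set $\cI$ with $\card(\bZ\setminus\cI)\le Cr^2\log(2+r)$ such that
\[
 \sum_{k\in\cI}|\la_k-\wt\la_k|^2\le C\|Q-\tQ\|_2^2 .
\]
\end{theorem}

These results are sharp already for the Dirac operator with self-adjoint separated BC,
\begin{equation}\label{eq:model}
 B=\diag(-1,1),\qquad y_1(0)=y_2(0),\quad y_1(1)=y_2(1),
\end{equation}
where $\la_k^0=\pi k$. Let $C_p^{\rm ev}(r,N)$ be the infimum of the numbers $C'$ with the following property. Whenever $\|Q\|_p+\|\tQ\|_p\le r$, the spectra can be enumerated so that, after omitting at most $N$ indices, the $l^{p'}$-norm of $\{\la_k-\wt\la_k\}$ is at most $C'\|Q-\tQ\|_p$. Define $C_p^{\rm ef}(r,N)$ in the same way with $\{d_k\}$, allowing any choice of $L^2$-normalized eigenfunctions.

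\begin{theorem}\label{th:sharp}
For the problem~\eqref{eq:model} and all sufficiently large $r$ the following hold.

\textbf{(i)} $C_p^{\rm ev}(r,N)=\infty$ if $1<p\le2$ and $N\le cr^{p'}$. Also $C_1^{\rm ev}(r,N)=\infty$ for every $N$.

\textbf{(ii)} If $1<p\le2$ and $\{u_k\}_{k\ge1}\in l^{p',p}$ is nonnegative and nonincreasing, there are $Q\in\cQ^p$ and $c'>0$ such that $\dist(\la_k^0,\sigma(L(Q)))\ge c'u_k$ for $k\ge1$.

\textbf{(iii)} One has
\begin{alignat*}{2}
 C_2^{\rm ev}(r,N)&\ge c\,\frac{r^2\log r}{N}&\qquad&\text{for}\quad Cr^2\le N\le cr^2\log r,\\
 C_2^{\rm ef}(r,N)&\ge c\,\frac{r\log r}{\sqrt N}&&\text{for}\quad Cr^2\le N\le cr^2\log^2r .
\end{alignat*}
\end{theorem}

Thus the exponent in $r^{p'}$ and the space $l^{p',p}$ are optimal, and uniformly integrable sets cannot be replaced by balls of $L^1$. Theorem~\ref{th:main}(i) fails at $p=2$, and the constant in Theorem~\ref{th:main}(ii) has the right order. Since the quantities in (iii) are nonincreasing in $N$, we have $C_2^{\rm ev}\to\infty$ if $N=o(r^2\log r)$ and $C_2^{\rm ef}\to\infty$ if $N=o(r^2\log^2r)$.

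In place of the transformation operators of~\cite{LM20} we use a bound for transfer matrices that does not involve $\|Q\|_1$, and carry it from the real axis to the plane by a Poisson integral. Several ingredients come from nonlinear Fourier analysis. Dyadic decompositions adapted to the potential are due to M.~Christ and A.~Kiselev~\cite{CK01}. The variational Hausdorff--Young inequality, and its use for transfer matrices when $p<2$, are in the appendices of~\cite{OSTTW}; see also T.~Lyons~\cite{Ly94}. The Carleson--Hunt inequality is summed over logarithmically many dyadic levels in~\cite{LL12}. The potential in Theorem~\ref{th:sharp}(iii) is a version of the chirp of C.~Muscalu, T.~Tao and C.~Thiele~\cite{MTT03}. For related recent results on the nonlinear Fourier transform see~\cite{AMO26,Den26,Sur26}.

Sections~\ref{sec:general} and~\ref{sec:fourier} contain preparatory material, and Section~\ref{sec:fund} the bound for transfer matrices. Theorem~\ref{th:main} and Corollary~\ref{cor:strict} are proved in Section~\ref{sec:main}, Theorem~\ref{th:two} in Section~\ref{sec:two}, and Theorem~\ref{th:sharp} in Section~\ref{sec:sharp}.

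\section{General properties of an $n\times n$ Dirac type problem}\label{sec:general}

\subsection{The characteristic determinant and the Green function}
We use the Euclidean norm for vectors and the operator norm for matrices. Put $\rho_j(x):=\int_0^xb_j$. Let $\Phi_Q(x,\la)$ be the fundamental matrix of~\eqref{eq:system} with $\Phi_Q(0,\la)=I_n$, so that $\Phi_0=\diag(e^{i\la\rho_j})$. The matrix $Z_Q:=\Phi_0^{-1}\Phi_Q$ solves
\begin{equation}\label{eq:Z}
 Z_Q'=A_QZ_Q,\qquad (A_Q)_{jk}(x,\la)=-ib_j(x)Q_{jk}(x)e^{i\la(\rho_k(x)-\rho_j(x))}.
\end{equation}
Since $A_Q$ has zero trace, $\det Z_Q=1$. The eigenvalues of $L(Q)$ are, with multiplicity, the zeros of
\[
 \Delta_Q(\la):=\det\bigl(U_0+U_1\Phi_Q(1,\la)\bigr).
\]
By variation of constants, $(L(Q)-\la)^{-1}$ has the kernel $G_Q=i\Delta_Q(\la)^{-1}\Gamma_Q(x,t,\la)B(t)$, where
\begin{equation}\label{eq:Gamma}
 \Gamma_Q:=\Phi_Q(x)\Bigl[\mathbf 1_{t<x}\Delta_QI_n-\adj\bigl(U_0+U_1\Phi_Q(1)\bigr)U_1\Phi_Q(1)\Bigr]\Phi_Q(t)^{-1}.
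\end{equation}
We write $H_Q:=(\Delta_Q,\Gamma_Q)$ and $\|H_Q(\la)\|:=|\Delta_Q(\la)|+\sup|\Gamma_Q(x,t,\la)|$, the supremum being over $x\ne t$ in $(0,1)$. Set
\begin{equation}\label{eq:w}
 \tau_\pm:=\sum_{\pm b_j>0}\rho_j(1),\qquad w(\la):=\max\{e^{-\tau_-\Im\la},e^{-\tau_+\Im\la}\}.
\end{equation}
The next lemma is only qualitative. Exterior powers were applied to $\Delta_Q$ in~\cite{LM21}.

\begin{lemma}\label{lem:growth}
For $Q\in\cQ^1$ there is $C_Q$ such that $\|H_Q(\la)\|\le C_Qw(\la)$ for all $\la\in\bC$.
\end{lemma}

\begin{proof}
Every exterior power of $\Phi_Q(y)\Phi_Q(x)^{-1}$ solves, in $y\ge x$, a linear system whose matrix is $O(|Q(y)|)$ plus a diagonal matrix with entries $i\la\sum_{j\in S}b_j(y)$, $S\subset\{1,\dots,n\}$. The real parts of these entries are at most $m(y):=\sum_j\max\{-b_j(y)\Im\la,0\}$. By Gr\"onwall's inequality, all minors of $\Phi_Q(y)\Phi_Q(x)^{-1}$ are at most $C_Q\exp\int_x^ym$. Note that $\exp\int_0^1m=w(\la)$.

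For $v\in\bC^n$ the function $y(x)=\Delta_Q^{-1}\Gamma_Q(x,t,\la)v$ solves~\eqref{eq:system} for $x\ne t$, has the jump $v$ at $t$, and satisfies~\eqref{eq:BC}. Let $0=x_0<x_1<x_2<x_3=1$ with $\{x_1,x_2\}=\{x,t\}$. The values $v_l=y(x_l)$, taken from the right at $t$, satisfy
\[
 v_l-\Phi_Q(x_l)\Phi_Q(x_{l-1})^{-1}v_{l-1}=\mathbf 1_{x_l=t}\,v\quad(l=1,2,3),\qquad U_0v_0+U_1v_3=0 .
\]
This $4n\times4n$ system has determinant $\pm\Delta_Q$. By Cramer's rule the entries of $\Gamma_Q$ are, up to sign, minors of its matrix. By Laplace expansion along the blocks of rows, each such minor, and the determinant itself, is a linear combination with constant coefficients of products containing at most one minor of each matrix $\Phi_Q(x_l)\Phi_Q(x_{l-1})^{-1}$. The claim follows.
\end{proof}

\subsection{The unperturbed spectrum}\label{subsec:free}
Let the BC be regular. Then $\Delta_0$ is a linear combination of exponentials $e^{i\tau\la}$ with $\tau_-\le\tau\le\tau_+$, and the coefficients of $e^{i\tau_\pm\la}$ are the two determinants in~\eqref{eq:regular}. Put $x_k:=\Re\la_k^0$. We use three classical facts on exponential sums (\cite{La31}, \cite[Chapter~VI]{Le80}):
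\begin{itemize}
\item $|\Im\la_k^0|\le h$ for some $h$;
\item every interval of length $\ell$ contains $(\tau_+-\tau_-)\ell/2\pi+O(1)$ of the $x_k$;
\item for every $\eps>0$ there is $c_\eps>0$ such that
\begin{equation}\label{eq:below}
 |\Delta_0(\la)|\ge c_\eps w(\la),\qquad\la\notin\textstyle\bigcup_k\bD_k .
\end{equation}
\end{itemize}
By the second fact, we can fix points $\zeta_j\in\bR$, $j\in\bZ$, and numbers $\ell_0$ and $\eps\in(0,1)$ such that
\[
 1\le\zeta_{j+1}-\zeta_j\le\ell_0,\qquad |\zeta_j-x_k|>\eps\quad\text{for all }j,k,
\]
and each interval $(\zeta_j,\zeta_{j+1})$ contains at least one and at most $C$ of the $x_k$. Each cluster then lies in a single strip $\zeta_j<\Re\la<\zeta_{j+1}$.

There are real $t_m\to\infty$ with $e^{it_m\rho_j(1)}\to1$ for all $j$, and then $\Delta_0(\cdot+t_m)\to\Delta_0$ locally uniformly. By Hurwitz's theorem, close or multiple zeros of $\Delta_0$ recur arbitrarily far out. Hence for strictly regular BC the whole sequence $\{\la_k^0\}$ is separated. In this case we take $\eps$ so small that the discs $\bD_k$ are disjoint.

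\section{Fourier transform estimates}\label{sec:fourier}

\subsection{Variations and dyadic square functions}
A \emph{dyadic system} $\cD=\bigcup_{m\ge0}\cD_m$ is given by an increasing homeomorphism $\phi$ of $[0,1]$: the set $\cD_m$ consists of the intervals $\phi^{-1}([l2^{-m},(l+1)2^{-m}])$, $0\le l<2^m$. It is \emph{standard} if $\phi(x)=x$. An interval $J\in\cD_m$ consists of a left half $J^-$ and a right half $J^+$ in $\cD_{m+1}$, with common endpoint $c_J$. For a summable matrix function $X$ and an interval $J$ put
\begin{gather*}
 |X|_J:=\sup_{I\subset J}\Bigl|\int_IX\Bigr|,\qquad
 S_m(X):=\Bigl(\sum_{J\in\cD_m}|X|_J^2\Bigr)^{1/2},\\
 V_q(X;J):=\sup\Bigl(\sum_l\Bigl|\int_{I_l}X\Bigr|^q\Bigr)^{1/q},\qquad V_q(X):=V_q(X;[0,1]).
\end{gather*}
Here $I$ is an interval, and the last supremum is over finite partitions of $J$ into intervals $I_l$. We regard $S_m(A_Q)$ and $V_q(A_Q)$ as functions of the real spectral parameter $\la=\xi$.

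\begin{lemma}\label{lem:fourier}
\textbf{(i)} If $1<p<q<2$, then $\|V_q(A_Q)\|_{L^{p',p}(\bR)}\le C_q\|Q\|_p$. Also $V_q(A_Q)\lesssim\|Q\|_1$ pointwise.

\textbf{(ii)} For the standard dyadic system and all $m\ge0$,
\[
 \|S_m(A_Q)\|_{L^2(\bR)}\lesssim\|Q\|_2,\qquad \|S_m(A_Q)\|_{L^\infty(\bR)}\lesssim2^{-m/2}\|Q\|_2 .
\]
\end{lemma}

\begin{proof}
The bi-Lipschitz substitution $t=\rho_k(x)-\rho_j(x)$ reduces a nonzero entry of $A_Q$ to $u(t)e^{i\xi t}$, where $|u|\lesssim|Q_{jk}|$ at corresponding points.

\textbf{(i)} The pointwise bound is clear. Let $p<p_1<q$ and $\|u\|_{p_1}=1$. Following~\cite{CK01,OSTTW}, take nested partitions of the line into $2^m$ intervals $J$ with $\int_J|u|^{p_1}=2^{-m}$. Up to a set where $u=0$ a.e., any interval is a disjoint union of such intervals, at most two from each generation. Therefore
\[
 V_q(ue^{i\xi\,\cdot})\le2\sum_m\Bigl(\sum_{J\text{ of generation }m}\Bigl|\int_Ju(t)e^{i\xi t}dt\Bigr|^q\Bigr)^{1/q}.
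\]
Since $q<p_1'$, the Minkowski and Hausdorff--Young inequalities bound the $L^{p_1'}$-norm of the right-hand side by $C\sum_m2^{m/q-m/p_1}<\infty$. So the sublinear operator $V_q$ maps $L^{p_1}\to L^{p_1'}$ and $L^1\to L^\infty$. The Marcinkiewicz theorem for Lorentz spaces~\cite[Theorem~1.4.19]{Gr14} gives the claim.

\textbf{(ii)} The Carleson--Hunt inequality~\cite{Ca66,Hu68} states that the function $\xi\mapsto\sup_x|\int_{-\infty}^xu(t)e^{i\xi t}dt|$ has $L^2(\bR)$-norm at most $C\|u\|_2$. Hence $\int_\bR|A_Q|_J^2\,d\xi\lesssim\int_J|Q|^2$. Also $|A_Q|_J^2\lesssim|J|\int_J|Q|^2$. It remains to sum over $J\in\cD_m$.
\end{proof}

\subsection{Passing from the real axis to the plane}
For $f\ge0$ on $\bR$ put
\[
 \cM f(\xi):=\sup_{R\ge1}\frac1{2R}\int_{\xi-R}^{\xi+R}f .
\]
This operator has weak type $(1,1)$ and is bounded on $L^s$ and $L^{s,t}$ for $s>1$. Moreover,
\begin{equation}\label{eq:slow}
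 \cM f(\xi)\le(1+|\xi-\xi'|)\,\cM f(\xi').
\end{equation}
A unit interval contains $O(1)$ of the points $x_k$ and $\zeta_j$, so \eqref{eq:slow} gives
\begin{equation}\label{eq:sample}
 \card\{k:\cM f(x_k)>t\}+\card\{j:\cM f(\zeta_j)>t\}\lesssim\meas\{\cM f>t/2\}.
\end{equation}

For nonreal $z$ consider the Poisson integral of $f$ in the half-plane containing $z$. Let $\cK f(\la)$ be its average over the disc $|z-\la|<1$. Then $\cK f(\la)$ is the integral of $f$ against a probability density bounded by $Cy/(y^2+(\xi-\Re\la)^2)$, where $y=1+|\Im\la|$. Consequently
\begin{equation}\label{eq:KM}
 \cK f(\la)\lesssim\Bigl(1+\frac{|\Re\la-\xi|}{1+|\Im\la|}\Bigr)\cM f(\xi),\qquad\la\in\bC,\quad\xi\in\bR .
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $w$ be as in~\eqref{eq:w}, with any $\tau_-\le0\le\tau_+$. Let $F$ be entire and $F/w$ bounded. If $|F|\le(f_0+f_1\cdots f_l)e^{f}$ on $\bR$ with nonnegative $f,f_0,\dots,f_l$, then
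\[
 |F|\le C'w\,(\cK f_0+\cK f_1\cdots\cK f_l)\,e^{\cK f}\quad\text{on }\bC,
\]
where $C'$ depends only on $l$ and $\tau_\pm$.
\end{lemma}

\begin{proof}
The functions $Fe^{-i\tau_-\la}$ and $Fe^{-i\tau_+\la}$ are bounded in the upper and lower half-plane, respectively. Hence off the real axis $\log(|F|/w)$ is at most the Poisson integral of $\log|F|$. Averaging over a unit disc and using the subharmonicity of $\log|F|$, we get $|F|\le C'w\exp\cK(\log|F|)$. By the Jensen and H\"older inequalities,
\[
 \exp\cK\log(f_0+f_1\cdots f_l)\le\bigl(\cK[(f_0+f_1\cdots f_l)^{1/l}]\bigr)^l\le2^{l-1}(\cK f_0+\cK f_1\cdots\cK f_l).\qedhere
\]
\end{proof}

\section{Stability property of the fundamental matrix}\label{sec:fund}

Let $A,\wt A$ be summable matrix functions on $[0,1]$ and $W:=A-\wt A$. For $x\le y$ let $T(y,x)$ solve $\partial_yT=A(y)T$, $T(x,x)=I_n$, and define $\wt T$ similarly. Given a dyadic system, put
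\begin{equation}\label{eq:gd}
 \gamma^2:=\sum_{m\ge0}\bigl(S_m(A)^2+S_m(\wt A)^2\bigr),\qquad
 \delta:=S_0(W)+\sum_{m\ge1}S_m(W)\bigl(S_m(A)+S_m(\wt A)\bigr).
\end{equation}

\begin{lemma}\label{lem:dyadic}
With an absolute constant $C$,
\[
 |T(y,x)|\le Ce^{C\gamma^2},\qquad|T(y,x)-\wt T(y,x)|\le C\delta e^{C\gamma^2}.
\]
If $n=2$ and $A$ has zero diagonal, the off-diagonal entries of $T(y,x)$ are at most $C|A|_{[x,y]}e^{C\gamma^2}$ in modulus.
\end{lemma}

\begin{proof}
Put $\sigma_J:=|A|_{J^-}|A|_{J^+}+|\wt A|_{J^-}|\wt A|_{J^+}$, so that $\sum_{J\in\cD}\sigma_J\le\gamma^2/2$. Call an interval $I$ \emph{short} if
\begin{equation}\label{eq:short}
 \sum_{J:\ c_J\in\operatorname{int}I}\sigma_J\le\frac1{10}\qquad\text{and}\qquad\max\{|A|_I,|\wt A|_I\}\le\frac1{10}.
\end{equation}
Subintervals of a short interval are short.

\textbf{(i)} Let $I$ be short, and let $\sigma_m$ be the part of the sum in~\eqref{eq:short} with $J\in\cD_m$. For $[x,y]\subset I$ let $T_m(y,x)$ be the product of the matrices $I_n+\int_{J\cap[x,y]}A$ over $J\in\cD_m$, with later intervals on the left. Define $\wt T_m$ similarly. Since $A$ is summable and the mesh of $\cD_m$ tends to zero, $T_m\to T$. Write $X_J^\pm:=\int_{J^\pm\cap[x,y]}A$ and $[x_J,y_J]:=J\cap[x,y]$. Replacing the factors of $T_m$ by those of $T_{m+1}$ one at a time gives
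\begin{equation}\label{eq:tele}
 T_{m+1}(y,x)-T_m(y,x)=\sum_{J\in\cD_m,\ x<c_J<y}T_{m+1}(y,y_J)\,X_J^+X_J^-\,T_m(x_J,x).
\end{equation}
Let $t_m$ be the supremum of $|T_m(y,x)|$ over $[x,y]\subset I$. Then $t_0\le11/10$ and $t_{m+1}\le t_m+\sigma_mt_mt_{m+1}$, that is, $1/t_{m+1}\ge1/t_m-\sigma_m$. Hence $t_m\le2$ for all $m$, and the same holds for $\wt T_m$.

Let $e_m\le4$ be the supremum of $|T_m-\wt T_m|$. Subtracting the identities~\eqref{eq:tele} for $A$ and $\wt A$, we get $e_0\le S_0(W)$ and
\[
 e_{m+1}\le e_m+4S_{m+1}(W)\bigl(S_{m+1}(A)+S_{m+1}(\wt A)\bigr)+2\sigma_m(e_m+e_{m+1}).
\]
Thus $\sup e_m\le4\delta+\frac25\sup e_m$, and $\sup e_m\le7\delta$.

If $n=2$ and $A$ has zero diagonal, then $X_J^+X_J^-$ is diagonal. The supremum $o_m$ of the norms of the off-diagonal parts of $T_m$ then satisfies $o_0\le|A|_I$ and $o_{m+1}\le o_m+2\sigma_m(o_m+o_{m+1})$. Hence $\sup o_m\le2|A|_I$. Letting $m\to\infty$, we obtain the bounds $2$, $7\delta$ and $2|A|_I$ for $T$, $T-\wt T$ and the off-diagonal part of $T$ on $I$.

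\textbf{(ii)} We show that $[0,1]$ splits into $\nu\le C(1+\gamma^2)$ short intervals. Cutting greedily from the left, we achieve the first condition in~\eqref{eq:short} with at most $5\gamma^2$ cuts. For the second condition, cut each time the maximum in~\eqref{eq:short} reaches $1/10$. Every piece except the last then contains an interval $I'$ with $|\int_{I'}X|=1/10$, where $X=A$ or $X=\wt A$.

Choose $m$ so that $\phi(I')$ has length in $(2^{-m-1},2^{-m}]$. Then $I'$ is covered by at most two intervals of $\cD_m$, and one of them, $J$, overlaps $I'$ and has $|X|_J\ge1/20$. A given $J$ arises from at most three pieces. So there are at most $1200\gamma^2$ cuts of the second kind. We take the common refinement of the two partitions.

\textbf{(iii)} Now $T(y,x)$ and $\wt T(y,x)$ are products of at most $\nu$ matrices to which (i) applies. This gives the bounds $2^\nu$, $7\nu2^\nu\delta$ and $\nu2^\nu|A|_{[x,y]}$, respectively.
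\end{proof}

From now on $A=A_Q$, $\wt A=A_\tQ$ and $W=A_{Q-\tQ}$. Given $\eta\in(0,1]$, we define nonnegative functions $\alpha,\beta,g$ on $\bR$.

For $1\le p<2$ fix $q\in(\max\{p,3/2\},2)$ and put
\begin{equation}\label{eq:abg1}
 \alpha:=V_q(W),\qquad\beta:=0,\qquad g:=V_q(A)+V_q(\wt A).
\end{equation}
For $p=2$ use the standard dyadic system, let $M:=\lceil2\log_2(2+r/\eta)\rceil$ and $g_m:=S_m(A)+S_m(\wt A)$, and put
\begin{equation}\label{eq:abg2}
 \alpha:=S_0(W)+\sum_{m>M}S_m(W)g_m,\qquad
 \beta^2:=\sum_{m\le M}S_m(W)^2,\qquad g^2:=\sum_{m\le M}g_m^2 .
\end{equation}
In this case Lemma~\ref{lem:fourier}(ii) and the inequality $2^{-M/2}r\le\eta$ give
\begin{gather}
 \|\alpha\|_2\lesssim\|Q-\tQ\|_2,\qquad\|\beta\|_2\lesssim\sqrt M\,\|Q-\tQ\|_2,\qquad\|g\|_2\lesssim\sqrt M\,r,\label{eq:norms2}\\
 \gamma^2\le g^2+C\eta^2,\qquad\delta\le\alpha+\beta g .\label{eq:gd2}
\end{gather}

\begin{proposition}\label{prop:H}
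Let $1\le p\le2$ and $Q,\tQ\in\cQ^p$. On the whole complex plane, with constants independent of $\eta$,
\begin{align}
 \|H_Q-H_\tQ\|&\lesssim w\,(\cK\alpha+\cK\beta\cdot\cK g)\,e^{C\cK(g^2)},\label{eq:H1}\\
 \|H_Q-H_0\|+\|H_\tQ-H_0\|&\lesssim w\,(\cK g+\eta)\,e^{C\cK(g^2)}.\label{eq:H2}
\end{align}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:growth} and~\ref{lem:poisson}, applied entrywise for fixed $x,t$, it suffices to prove these bounds for real $\la=\xi$ with the symbol $\cK$ deleted.

For real $\xi$ the matrix $\Phi_0$ is unitary, and $Z_Q^{-1}=\adj Z_Q$. By~\eqref{eq:Gamma}, the entries of $H_Q$ are polynomials in the entries of $Z_Q(x)$, $Z_Q(t)$, $Z_Q(1)$ with bounded degrees and coefficients. Applying Lemma~\ref{lem:dyadic} to the pairs $(A,\wt A)$, $(A,0)$ and $(\wt A,0)$, we get for any dyadic system
\[
 \|H_Q-H_\tQ\|\lesssim\delta e^{C\gamma^2},\qquad
 \|H_Q-H_0\|+\|H_\tQ-H_0\|\lesssim\gamma e^{C\gamma^2}.
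\]
For $p=2$ the claim now follows from~\eqref{eq:gd2}.

For $p<2$ we choose the dyadic system depending on $\xi$. Let $\phi(x)$ be the constant multiple of
\[
 x+\sum_{X\in\{A,\wt A,W\}}\bigl(V_q(X;[0,x])/V_q(X)\bigr)^q
\]
with $\phi(1)=1$; terms with $V_q(X)=0$ are omitted. This function is continuous because $X$ is summable, and it is strictly increasing. Since $V_q(X;J)^q$ is superadditive in $J$, we have $|X|_J^q\le4\cdot2^{-m}V_q(X)^q$ for $J\in\cD_m$. Therefore
\[
 S_m(X)\le4\cdot2^{m(1/2-1/q)}V_q(X).
\]
As $q<2$, this gives $\gamma\lesssim g$ and $\delta\lesssim\alpha(1+g)\lesssim\alpha e^{g^2}$, which completes the proof.
\end{proof}

\section{Stability property of eigenvalues and eigenfunctions}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $0<\kappa\le\kappa_0\le1$, where the small constant $\kappa_0=\kappa_0(p,B,U)$ is chosen in step (i). Take $\eta=\kappa_0$ in Proposition~\ref{prop:H}, and take $\kappa=\kappa_0$ if $p<2$. Call $j$ \emph{good} if $\cM(g^2)(\zeta_j)\le\kappa^2$, and \emph{bad} otherwise. Put $f:=\alpha+\kappa\beta$.

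\textbf{(i)} \emph{Estimates in cones.} Let
\[
 \Sigma:=\bigcup_{j\ \rm good}\bigl\{\la:|\Re\la-\zeta_j|\le\ell_0(1+|\Im\la|)\bigr\},\qquad
 \Sigma':=\Sigma\setminus\textstyle\bigcup_k\bD_k .
\]
By~\eqref{eq:KM}, $(\cK g)^2\le\cK(g^2)\lesssim\kappa^2$ on $\Sigma$. Proposition~\ref{prop:H} gives on $\Sigma$
\[
 \|H_Q-H_\tQ\|\lesssim w\,\cK f,\qquad\|H_Q-H_0\|+\|H_\tQ-H_0\|\lesssim\kappa_0w ,
\]
with constants independent of $\kappa$ and $\kappa_0$. By~\eqref{eq:below} we can fix $\kappa_0$ so small that
\begin{equation}\label{eq:rouche}
 |\Delta_Q-\Delta_0|\le\tfrac14|\Delta_0|,\qquad|\Delta_\tQ-\Delta_0|\le\tfrac14|\Delta_0|\qquad\text{on }\Sigma'.
\end{equation}
Then $|\Delta_Q/\Delta_\tQ-1|\le2/3$ on $\Sigma'$. Since $\|H_0\|\lesssim w$, we obtain on $\Sigma'$, with the principal branch of the logarithm,
\begin{gather}
 |\log(\Delta_Q/\Delta_\tQ)|+\esssup_{x,t}|G_Q-G_\tQ|\lesssim\cK f,\label{eq:logG}\\
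 \esssup_{x,t}\bigl(|G_Q-G_0|+|G_\tQ-G_0|\bigr)\lesssim\kappa_0 .\label{eq:G0}
\end{gather}

\textbf{(ii)} \emph{The number of bad $j$.} By~\eqref{eq:sample} this number is at most $Cm_0$, where $m_0:=\meas\{\cM(g^2)>\kappa^2/2\}$.

If $1<p<2$, then $p'/2>1$, and Lemma~\ref{lem:fourier}(i) gives
\[
 m_0\lesssim\int_\bR\cM(g^2)^{p'/2}\lesssim\|g\|_{p'}^{p'}\lesssim r^{p'}.
\]
If $p=2$, the weak type inequality and~\eqref{eq:norms2} give $m_0\lesssim\kappa^{-2}r^2\log(2+r)$.

If $p=1$, choose $R$ so large that the parts of $Q$ and $\tQ$ of norm greater than $R$ have sufficiently small $L^1$-norms. Lemma~\ref{lem:fourier}(i), with exponent $3/2$ for the bounded parts, gives $g\le\kappa_0/4+g'$ with $\|g'\|_3\lesssim R$. Hence $m_0\le\meas\{\cM(g'^2)>\kappa_0^2/8\}\lesssim R^3$. A single $R$ serves a whole uniformly integrable set.

\textbf{(iii)} \emph{The grouping.} Let $i<j$ be consecutive good indices, and consider the strip $\zeta_i\le\Re\la\le\zeta_j$. If $j=i+1$, the strip lies in $\Sigma$, and we put all its clusters into the grouping. If $j>i+1$, we put in the rectangle
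\[
 (\zeta_i,\zeta_j)\times(-Y,Y),\qquad Y:=\ell+h+1,\quad\ell:=\zeta_j-\zeta_i .
\]
In both cases the rest of the strip, including the boundaries of the chosen sets, lies in $\Sigma'$. By~\eqref{eq:rouche} and Rouch\'e's theorem we have a grouping.

The rectangle contains at most $C(j-i)\le2C(j-i-1)$ of the $\la_k^0$, and $j-i-1$ is the number of bad indices between $i$ and $j$. So there are at most $Cm_0$ exceptional indices. For $p=2$ we take $\kappa^2=C_1r^2\log(2+r)/N$ with $C_1$ large enough to make this number at most $N$. The hypothesis on $N$ ensures that $\kappa\le\kappa_0$.

\textbf{(iv)} \emph{The majorant.} For every set $\Omega$ of the grouping we claim that
\begin{equation}\label{eq:contour}
 \int_{\partial\Omega}\cK f(\la)\,|d\la|\lesssim\sum_{\la_k^0\in\Omega}\cM f(x_k).
\end{equation}
For a cluster this follows from~\eqref{eq:KM}, since $\partial\Omega$ consists of arcs of the circles $\partial\bD_k$ with $\la_k^0\in\Omega$.

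For a rectangle apply~\eqref{eq:KM} with $\xi=\Re\la$ on the horizontal sides, $\xi=\zeta_i+\ell|\Im\la|/Y$ on the left side, and $\xi=\zeta_j-\ell|\Im\la|/Y$ on the right side. As $Y\asymp\ell$, the integral in~\eqref{eq:contour} is at most $C\int_{\zeta_i}^{\zeta_j}\cM f$. Each interval $(\zeta_l,\zeta_{l+1})$ contains some $x_k$, so~\eqref{eq:slow} yields~\eqref{eq:contour}.

By the residue theorem and integration by parts,
\begin{equation}\label{eq:trace}
 \sum_{\la_k^0\in\Omega}\bigl(\varphi(\la_k)-\varphi(\wt\la_k)\bigr)
 =-\frac1{2\pi i}\int_{\partial\Omega}\varphi'\log(\Delta_Q/\Delta_\tQ)\,d\la .
\end{equation}
The operator in~\eqref{eq:maj2} has the kernel $-\frac1{2\pi i}\int_{\partial\Omega}\varphi\,(G_Q-G_\tQ)\,d\la$. Thus~\eqref{eq:logG} and~\eqref{eq:contour} show that $a_k:=C\cM f(x_k)$ is a majorant.

\textbf{(v)} \emph{Its norm.} For $1<p\le2$, inequality~\eqref{eq:sample} gives
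\[
 \|a\|_{p',p}\lesssim\|\cM f\|_{L^{p',p}}\lesssim\|f\|_{L^{p',p}}.
\]
For $p<2$ the last norm is at most $C\|Q-\tQ\|_p$ by Lemma~\ref{lem:fourier}(i). For $p=2$, by~\eqref{eq:norms2}, it is at most $C(1+\kappa\sqrt M)\|Q-\tQ\|_2$, and $\kappa\sqrt M\lesssim r\log(2+r)/\sqrt N$. For $p=1$ we have $a_k\lesssim\|\alpha\|_\infty\lesssim\|Q-\tQ\|_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
For non-exceptional $k$ the disc $\bD_k$ belongs to the grouping. So $\la_k$ and $\wt\la_k$ are simple, and $|\la_k-\wt\la_k|\le a_k$ by~\eqref{eq:maj1}.

Let $P,\wt P,P^0$ be the Riesz projections of the three operators for $\bD_k$. By~\eqref{eq:G0}, with $\kappa_0$ chosen small enough from the start, $P-P^0$ and $\wt P-P^0$ have norms at most $1/2$ from $L^1$ to $L^\infty$. Let $f_k^0=\Phi_0(\cdot,\la_k^0)v$ be an eigenfunction of $L(0)$ with $\|f_k^0\|_2=1$. Then $\|f_k^0\|_1\le1$ and $\|f_k^0\|_\infty\lesssim1$.

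Hence the eigenfunctions $Pf_k^0$ and $\wt Pf_k^0$ have $L^2$-norms at least $1/2$ and $L^\infty$-norms at most $C$. By~\eqref{eq:maj2} they differ by at most $a_k$ in $L^\infty$. Their normalizations therefore differ by at most $Ca_k$.
\end{proof}

\begin{remark}
\textbf{(i)} Let the BC be only regular, and let $\Omega_j$ be a cluster with $m$ eigenvalues and $z\in\Omega_j$. Inequality~\eqref{eq:maj1} with $\varphi=(\la-z)^l$, $l\le m$, and Newton's identities show that the coefficients of $\prod_{k\in\cI_j}(t-\la_k+z)$ change by at most $C\sum_{k\in\cI_j}a_k$ when $Q$ is replaced by $\tQ$. By Ostrowski's theorem on the roots of polynomials, the eigenvalues can be matched within $C(\sum_{k\in\cI_j}a_k)^{1/m}$.

\textbf{(ii)} For $p=2$ and $\tQ=0$, Theorem~\ref{th:main} gives $\sum_j\|P_j-P_j^0\|_{L^1\to L^\infty}^2<\infty$. This extends the Bari--Markus property of~\cite{DM12,MP13} to all regular $n\times n$ problems.
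\end{remark}

\section{Eigenvalues of $2\times2$ systems with $Q\in L^2$}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{th:two}]
We may assume $b_1\not\equiv b_2$. Use the grouping of Section~\ref{sec:main} with $p=2$ and $\kappa=\kappa_0$, and the notation~\eqref{eq:gd}, \eqref{eq:abg2}. Note that $g_0\le g$ and $\|g_0\|_2\lesssim r$. Let $\cI$ consist of the non-exceptional $k$ with
\begin{equation}\label{eq:g0}
 \cM(g_0^2)(x_k)\le1/M .
\end{equation}
By~\eqref{eq:sample} and the weak type inequality, $\card(\bZ\setminus\cI)\lesssim Mr^2\lesssim r^2\log(2+r)$.

\textbf{(i)} \emph{The derivative along a segment.} Let $Q_\theta:=\tQ+\theta(Q-\tQ)$ for $0\le\theta\le1$, $A^\theta:=A_{Q_\theta}$ and $Z:=Z_{Q_\theta}=(z_{jk})$. Then $S_m(A^\theta)\le g_m$ and
\[
 \partial_\theta Z(1)=Z(1)\,Y,\qquad Y:=\int_0^1Z^{-1}WZ\,dx .
\]
Up to sign, the entries of $Z^{-1}WZ$ are
\[
 W_{12}z_{21}z_{22}-W_{21}z_{11}z_{12},\qquad W_{12}z_{22}^2-W_{21}z_{12}^2,\qquad W_{21}z_{11}^2-W_{12}z_{21}^2 .
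\]
Equation~\eqref{eq:Z} and $\det Z=1$ give
\begin{alignat*}{2}
 (z_{1k}^2)'&=2A^\theta_{12}z_{1k}z_{2k},&\qquad(z_{11}z_{12})'&=A^\theta_{12}(1+2z_{12}z_{21}),\\
 (z_{2k}^2)'&=2A^\theta_{21}z_{1k}z_{2k},&(z_{21}z_{22})'&=A^\theta_{21}(1+2z_{12}z_{21}).
\end{alignat*}
Hence the entries of $Y$ are fixed linear combinations of the integrals $\int_0^1W_{jk}$ and of terms
\[
 \Theta=\iint_{t<x}W_{jk}(x)A^\theta_{kj}(t)\,dt\,dx,\qquad
 R=\iint_{t<x}u(x)v(t)F(t)\,dt\,dx .
\]
Here $u$ is an entry of $W$, $v$ is an entry of $A^\theta$, and $F$ is one of $z_{11}z_{21}$, $z_{12}z_{22}$, $z_{12}z_{21}$.

\textbf{(ii)} \emph{The terms $R$.} Let $\la$ be real. Each $F$ contains an off-diagonal entry of $Z$, so Lemma~\ref{lem:dyadic} gives $|F|\lesssim g_0e^{C\gamma^2}$. Each $F$ is also the product of an entry in the first row and an entry in the second row. Write $Z(y)=TZ(x)$, with $T$ the transfer matrix of $A^\theta$. Since $T_{11}T_{22}=1+T_{12}T_{21}$, the same lemma gives
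\[
 |F(y)-F(x)|\lesssim|A^\theta|_{[x,y]}e^{C\gamma^2}.
\]
Let $l_J$ be the left endpoint of $J\in\cD$, and put $r_J:=(F(c_J)-F(l_J))\int_{J^+}v$. Then $\sum_J|r_J|\lesssim\gamma^2e^{C\gamma^2}$. By the continuity of $F$,
\[
 \int_{J^-}vF=F(l_J)\int_{J^-}v+\sum_{J'\in\cD,\ J'\subset J^-}r_{J'} .
\]
Up to a null set, the triangle $t<x$ is the disjoint union of the squares $\{t\in J^-,\,x\in J^+\}$. For fixed $J'$, the intervals $J^+$ with $J'\subset J^-$ tile the part of $[0,1]$ to the right of $J'$. Therefore
\[
 R=\sum_JF(l_J)\int_{J^+}u\int_{J^-}v+\sum_{J'}r_{J'}\int_{\max J'}^1u ,
\]
the rearrangement being justified by absolute convergence. With~\eqref{eq:gd2} this yields
\[
 |R|\lesssim\bigl(g_0\delta+S_0(W)\bigr)e^{C\gamma^2}\lesssim(\alpha+g_0\beta g)\,e^{Cg^2}.
\]
On $\bR$ we also have $|\int_0^1W_{jk}|\le\alpha$ and $|Z(1)|\lesssim e^{Cg^2}$.

All these functions of $\la$ are entire and $O(e^{\tau|\Im\la|})$, with $\tau$ depending only on $B$. So Lemma~\ref{lem:poisson} applies with $\tau_\pm=\pm\tau$. On $\partial\bD_k$, $k\in\cI$, we have $\cK(g^2)\lesssim1$ and, by~\eqref{eq:g0}, $\cK g_0\lesssim M^{-1/2}$. Thus on $\partial\bD_k$
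\[
 |Z(1)|\lesssim1,\qquad|R|+\Bigl|\int_0^1W_{jl}\Bigr|\lesssim\cM(\alpha+M^{-1/2}\beta)(x_k).
\]
By~\eqref{eq:trace} and~\eqref{eq:rouche}, $|\la_k-\wt\la_k|\lesssim\max_{\partial\bD_k}|\Delta_Q-\Delta_\tQ|$. Integrating $\partial_\theta\Delta_{Q_\theta}$ over $\theta$, we obtain
\begin{equation}\label{eq:reduce}
 |\la_k-\wt\la_k|\lesssim\cM(\alpha+M^{-1/2}\beta)(x_k)+\sum_\Theta\max_{\partial\bD_k}|\Theta|,\qquad k\in\cI .
\end{equation}
As $\Theta$ is affine in $\theta$, only the four terms with $\theta\in\{0,1\}$ are needed here. By~\eqref{eq:norms2} and~\eqref{eq:sample}, the first term on the right has $l^2$-norm at most $C\|Q-\tQ\|_2$.

\textbf{(iii)} \emph{The terms $\Theta$.} The integrand of $\Theta$ depends on $\la$ only through the factor $e^{i\la(\rho(x)-\rho(t))}$, where $\rho=\pm(\rho_2-\rho_1)$ is monotone and bi-Lipschitz. Let $\Xi(\la)$ be the same integral over the whole square. Then $|\Xi|\le\alpha g_0$ on $\bR$, and $\Xi(\la)=\int\omega(s)e^{i\la s}ds$, where $\omega$ is continuous and supported in $|s|\le|\rho(1)|$. The function $\Theta$ is the part of this last integral over one of the half-lines.

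Take $\chi\in C_0^\infty(\bR)$ equal to $1$ for $|s|\le|\rho(1)|$. By Fourier inversion,
\[
 \Theta(\la)=\int_\bR\psi(\la-\xi)\,\Xi(\xi)\,d\xi,\qquad\psi(z):=\frac1{2\pi}\int_0^\infty\chi(s)e^{\pm izs}ds .
\]
Convolution with $\psi$ is bounded on $L^2(\bR)$, and $|\psi'(z)|\lesssim(1+|z|)^{-2}$ for $|\Im z|\le h+1$.

We now use the Calder\'on--Zygmund argument. Let $\cE:=\{x_k:k\in\cI\}$, and partition $\bR$ into intervals $I$ with $|I|\asymp1+\dist(I,\cE)$. By~\eqref{eq:g0}, $\int_Ig_0^2\lesssim|I|$. Hence
\[
 \int_I|\Xi|\lesssim|I|\,\alpha_I,\qquad\alpha_I:=\Bigl(\frac1{|I|}\int_I\alpha^2\Bigr)^{1/2}.
\]
Let $\Xi_1$ be equal on each $I$ to the mean of $\Xi$ over $I$. Then $\|\Xi_1\|_2\lesssim\|\alpha\|_2$.

Let $k\in\cI$, $\la\in\partial\bD_k$ and $|\xi-x_k|\le1$. Then $1+\dist(\xi,I)\gtrsim|I|$ for every $I$, so
\[
 |\psi(\la-t)-\psi(\xi-t')|\lesssim|I|\,(|I|+\dist(\xi,I))^{-2},\qquad t,t'\in I .
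\]
It follows that
\begin{equation}\label{eq:CZ}
 |\Theta(\la)|\lesssim|(\psi*\Xi_1)(\xi)|+\sum_I\frac{\alpha_I|I|^2}{(|I|+\dist(\xi,I))^2}.
\end{equation}
The integral of the last sum against a function $f\ge0$ is at most
\[
 C\sum_I\alpha_I|I|\inf_I\cM f\lesssim\|\alpha\|_2\|f\|_2 .
\]
So the right-hand side of~\eqref{eq:CZ} has $L^2(\bR)$-norm at most $C\|\alpha\|_2$. We square~\eqref{eq:CZ}, integrate over $|\xi-x_k|\le1$ and sum over $k$. This gives $\sum_{k\in\cI}\max_{\partial\bD_k}|\Theta|^2\lesssim\|Q-\tQ\|_2^2$, which together with~\eqref{eq:reduce} proves the theorem.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

In this section $B$ and the BC are those of~\eqref{eq:model}.

\subsection{Triangular potentials}
Let $Q_{12}=0$ and $Q_{21}=iq$. Solving~\eqref{eq:Z}, we find that the eigenvalues are the zeros of
\[
 D_q(\la):=1-e^{-2i\la}+\int_0^1q(t)e^{-2i\la t}dt .
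\]

\begin{proof}[Proof of Theorem~\ref{th:sharp}(i), (ii)]
\textbf{(i)} Let $v$ be the $1$-periodic de la Vall\'ee Poussin kernel whose Fourier coefficients equal $1$ for $|k|\le K$. Then $\|v\|_1\le3$ and $\|v\|_p\lesssim K^{1/p'}$. Put $q(t):=-4v(2t)$ for $t<1/2$ and $q(t):=4v(2t)$ for $t>1/2$. Then
\[
 D_q(\la)=(1-e^{-i\la})\Bigl(1+e^{-i\la}-2\int_0^1v(t)e^{-i\la t}dt\Bigr).
\]
Both factors vanish at $\la=2\pi k$ for $|k|\le K$.

Let $\wt q(t):=q(t)+se^t$ with small $s>0$. The function $\int_0^1e^te^{-2i\la t}dt$ does not vanish at these points, while $D_q(\la)=O(|\la-2\pi k|^2)$ near them. So $D_{\wt q}$ has no zeros within $c_K\sqrt s$ of them, where $c_K>0$ does not depend on $s$. Thus, for any enumeration, $|\la_k-\wt\la_k|\ge c_K\sqrt s$ for at least $4K+2$ indices, whereas $\|Q-\tQ\|_p=O(s)$.

Letting $s\to0$, we get $C_p^{\rm ev}(r,N)=\infty$ whenever $N\le4K+1$ and $r\ge CK^{1/p'}$. For $p=1$ the last condition does not restrict $K$.

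\textbf{(ii)} By the Hardy--Littlewood theorem on monotone coefficients~\cite[Chapter~XII, \S6]{Zy59}, the series $2\sum_{k\ge1}u_k\cos2\pi kt$ is the Fourier series of a function $q\in L^p$. Then $D_q(\pi k)=u_k$. Since $D_q'$ is bounded for $|\Im\la|\le1$ and $\{u_k\}$ is bounded, the claim follows.
\end{proof}

\subsection{Self-adjoint chirps}
For $\omega>0$, $\mu\ge0$ and $\psi\in\bR$ define $Q^\mu$ by
\[
 iQ_{12}^\mu(x):=\mu\sqrt\omega\,e^{i(\psi-\omega x^2)},\qquad Q_{21}^\mu:=\overline{Q_{12}^\mu}.
\]
The operator $L(Q^\mu)$ is self-adjoint. For real $\la$ the solution of~\eqref{eq:system} with $y(0)=\col(1,1)$ is $y=\col(e^{-i\la x}z,e^{i\la x}\bar z)$, where
\[
 z'=\mu\sqrt\omega\,e^{i\phi}\,\bar z,\qquad z(0)=1,\qquad\phi(x):=\psi+2\la x-\omega x^2 .
\]
Let $\vartheta(x,\la):=\arg z$ be the continuous branch with $\vartheta(0,\la)=0$. The eigenvalues are the solutions of
\begin{equation}\label{eq:quant}
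 \la-\vartheta(1,\la)\in\pi\bZ .
\end{equation}

\begin{lemma}\label{lem:chirp}
Let $0\le\mu\le\nu\le1$, $\nu\sqrt\omega\ge4$ and $x_0:=\la/\omega\in[1/4,3/4]$. Then, with absolute constants, $\log|z|=O(\nu)$ on $[0,1]$, and
\begin{align}
 \vartheta(x,\la)&=\tfrac14\mu^2\log\omega+O(\nu)\qquad\text{for}\quad|x-x_0|\le\omega^{-1/2},\label{eq:mid}\\
 \vartheta(1,\la)&=\sqrt\pi\,\mu\sin\Bigl(\frac{\la^2}\omega+\psi-\frac\pi4-\frac12\mu^2\log\omega\Bigr)+O(\nu^{4/3}).\label{eq:end}
\end{align}
\end{lemma}

\begin{proof}
Put $\varrho:=\mu\sqrt\omega$ and $\chi:=\phi-2\vartheta$. Then $(\log z)'=\varrho e^{i\chi}$ and $\phi'=2\omega(x_0-x)=\chi'+2\varrho\sin\chi$. Using the last identity twice, we get for $x\ne x_0$
\[
 (\log z)'=\frac{i\varrho^2}{\phi'}-\frac{i\varrho(e^{i\chi})'}{\phi'}
 -\frac{\varrho^2(e^{2i\chi})'}{2\phi'^2}-\frac{2i\varrho^3e^{2i\chi}\sin\chi}{\phi'^2}.
\]
Let $1\le D\le\sqrt\omega/4$ and $x_\pm:=x_0\pm D/\sqrt\omega$. On $[0,x_-]$ and on $[x_+,1]$ the function $\phi'$ is monotone and $|\phi'|\ge2D\sqrt\omega$. Integrate the second and third terms by parts and estimate the fourth directly. We find that over any subinterval $[s,t]$ of either interval the increment of $\log z$ is
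\begin{equation}\label{eq:outer}
 \frac{i\mu^2}2\log\frac{|x_0-s|}{|x_0-t|}+O(\nu/D).
\end{equation}
On $[x_-,x_+]$ the function $\log z$ varies by at most $2\nu D$. The choice $D=1$ gives the bound for $\log|z|$ and~\eqref{eq:mid}.

Now take $D=\nu^{-1/3}$. By~\eqref{eq:outer}, the increments of $\vartheta$ over $[0,x_-]$ and $[x_+,1]$ are $\frac14\mu^2\log\omega$ and $-\frac14\mu^2\log\omega$, up to $O(\nu^{4/3})$. On $[x_-,x_+]$ we thus have $2\vartheta=\frac12\mu^2\log\omega+O(\nu^{2/3})$. Also $\phi=\psi+\la^2/\omega-\omega(x-x_0)^2$. Hence the increment of $\vartheta$ over $[x_-,x_+]$ is
\[
 \mu\,\Im\Bigl(e^{i(\psi+\la^2/\omega-\frac12\mu^2\log\omega)}\int_{-D}^De^{-is^2}ds\Bigr)+O(\nu^{4/3}).
\]
The integral equals $\sqrt\pi e^{-i\pi/4}+O(1/D)$, and~\eqref{eq:end} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(iii)]
Take $\omega:=32N$ and $\nu:=r/(2\sqrt\omega)$. Since $N\ge Cr^2$, the number $\nu$ is small and $\log\omega\ge\log r$. We compare $Q:=Q^\nu$ with $\tQ:=Q^\mu$, where $\mu^2:=\nu^2-t/\log\omega$ and $0<t\le\nu^2\log\omega$ is chosen below. Then $\|Q\|_2+\|\tQ\|_2\le r$ and
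\begin{equation}\label{eq:diff}
 \|Q-\tQ\|_2=\sqrt\omega\,(\nu-\mu)\le\frac{t\sqrt\omega}{\nu\log\omega}.
\end{equation}
There are at least $4N$ integers $k$ with $\pi k\in[\omega/4+2,3\omega/4-2]$. By~\eqref{eq:quant}, \eqref{eq:end} and the intermediate value theorem, for each of them $L(Q)$ has an eigenvalue $\la=\pi k+O(\nu)$.

\emph{Eigenvalues.} If $N\le cr^2\log r$, we can take $t=2\pi$. Put
\[
 s_k:=\sin\bigl(\pi^2k^2/\omega+\psi-\pi/4-\tfrac12\nu^2\log\omega\bigr).
\]
For one of the choices $\psi=0$ and $\psi=\pi/2$, at least $2N$ of our integers satisfy $|s_k|\ge2^{-1/2}$. Replacing $\nu$ by $\mu$ shifts the argument of the sine by $\pi$. So, by~\eqref{eq:quant} and~\eqref{eq:end}, the eigenvalue $\la$ and any eigenvalue $\wt\la$ of $L(\tQ)$ with $|\la-\wt\la|\le1$ satisfy
\[
 \la=\pi k+\sqrt\pi\,\nu s_k+O(\nu^{4/3}),\qquad\wt\la=\pi k-\sqrt\pi\,\mu s_k+O(\nu^{4/3}).
\]
Thus at least $2N$ eigenvalues of $L(Q)$ lie at distance $\ge c\nu$ from the spectrum of $L(\tQ)$. After $N$ indices are omitted, the $l^2$-norm of $\{\la_k-\wt\la_k\}$ is still at least $c\nu\sqrt N$. Dividing by~\eqref{eq:diff}, we get
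\[
 C_2^{\rm ev}(r,N)\gtrsim\nu^2\log\omega\gtrsim r^2\log r/N .
\]

\emph{Eigenfunctions.} If $N\le cr^2\log^2r$, take $t:=\min\{1,\nu^2\log\omega\}$. The ratio $t/\nu=\min\{1/\nu,\nu\log\omega\}$ is as large as we wish if $C$ is large and $c$ is small.

Let $\la$ be one of the above $4N$ eigenvalues, and let $\wt\la$ be an eigenvalue of $L(\tQ)$ with $|\la-\wt\la|\le t/20$. Let $f,\wt f$ be any corresponding normalized eigenfunctions. By Lemma~\ref{lem:chirp} their components have modulus $\asymp1$. The ratio of the two components of $f$ is $e^{2i(\vartheta(x,\la)-\la x)}$, whatever the normalization, and similarly for $\wt f$. By~\eqref{eq:mid}, at $x=\la/\omega$ the arguments of these two ratios differ by
\[
 t/2-2(\la-\wt\la)x+O(\nu)\in[t/4,t].
\]
Hence $\|f-\wt f\|_\infty\gtrsim t$. So for any enumeration $d_k\gtrsim t$ for at least $4N$ indices. Omitting $N$ of them and dividing by~\eqref{eq:diff}, we get
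\[
 C_2^{\rm ef}(r,N)\gtrsim\nu\log\omega\gtrsim r\log r/\sqrt N .\qedhere
\]
\end{proof}

\begin{remark}
\textbf{(i)} The chirps and their differences have constant modulus. Therefore the lower bounds of Theorem~\ref{th:sharp}(iii) for the $l^2$-norms persist if the potentials are measured in $L^p$ with any $p\in[2,\infty]$.

\textbf{(ii)} Two questions at $p=2$ are not settled here. We do not know whether Theorem~\ref{th:two} holds for $n\ge3$; in that case Corollary~\ref{cor:strict} omits $Cr^2\log^2(2+r)$ eigenvalues. Also, if the Lipschitz constant may depend arbitrarily on $r$, our results only place the least number of omitted indices between $cr^2$ and $Cr^2\log r$.
\end{remark}

\end{document}
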